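# The join formula for cohomological supports from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyengar, Pollitz and Sanders proved that, over a Koszul complex, the cohomological support of a derived tensor product is the join of the supports of the factors. We give a short elementary proof of the full theorem. The cohomology operator $\chi_i$ is obtained by differentiating the differential of a resolution with respect to the exterior variable $e_i$. Its action on a tensor product is then given by the Leibniz rule, and the support is read off from an annihilator.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, and let $f_1,\dots,f_c$ be arbitrary elements of $\mathfrak m$. Put
$$E=R\langle e_1,\dots,e_c\mid de_i=f_i\rangle,\qquad S=k[\chi_1,\dots,\chi_c].$$
Here $E$ is the Koszul complex, with $e_i$ in homological degree $1$, and $\chi_i$ has cohomological degree $2$. The *cohomological support* $\mathrm V_E(M)\subseteq\operatorname{Proj}S$ of a dg $E$-module $M$ is the support of the graded $S$-module $\operatorname{Ext}_E(M,k)$. Section 2 recalls this module structure and the definition of the join.

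**Theorem** ([IPS, Theorem 6.1]). *If $M$ and $N$ are dg $E$-modules that are perfect over $R$, then*
$$\mathrm V_E(M\otimes^{\mathrm L}_EN)=\operatorname{Join}\bigl(\mathrm V_E(M),\mathrm V_E(N)\bigr).$$

### Previous proofs

Dao and Sanders [DS, Theorem 3.1] discovered the formula for Tor-independent modules over a complete intersection. Their proof uses inductions on codimension and depth, and the realization of closed sets as supports.

Iyengar, Pollitz and Sanders [IPS] proved the general case, and theirs is the simplest proof I know. It has three stages.

1. Pass to the exterior algebra $k\otimes_RE$, and express supports through the Bernstein–Gelfand–Gelfand (BGG) functor.
2. Compare the tensor product of two universal resolutions with a third, using the multiplication on the divided power algebra dual to $S$.
3. Compute the support of the resulting module using Foxby's small support, its intersection formula for derived tensor products, and specialization closure.

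They also sketch a proof through the Hopf algebra $\operatorname{Ext}_E(k,k)$, which requires dg algebras with divided powers [IPS, Remark 6.2].

### What is new

The contribution of this note is the proof. Like [IPS], we identify $\operatorname{Ext}_E(M\otimes_E^{\mathrm L}N,k)$ with a tensor product of Ext modules. We do this directly on ordinary resolutions over $E$. Stages 1 and 2 are replaced by two one-line identities, (3) and (5) below. Stage 3 is replaced by the embeddings (6).

The proof uses no change of algebra, BGG functor, universal resolution, divided powers, Hopf structure on Ext, or small support. It also gives the formula at the level of annihilator ideals.

Differentiating a differential is a known construction. It is the $j$-operator of Nasseh, Ono and Yoshino [NOY], and it is analogous to Eisenbud's operators [Ei]. It is also an Atiyah class in the sense of [BF], and the additivity of Atiyah classes on tensor products is classical. No results from these theories are used.

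The proof of the theorem is Section 3. Two standard facts underlying the definition of $\mathrm V_E$, which [IPS] quotes from the literature, are proved in the appendix for completeness.

## 2. Definitions

### Resolutions

We consider dg $E$-modules $M$ whose homology is bounded below and finitely generated over $R$ in each degree. A *resolution* of $M$ will mean a quasi-isomorphism $F\to M$ where $F$ is free as a graded $E$-module, on a homogeneous basis having finitely many elements of degree $\le n$ for each $n$.

Such an $F$ is semifree over both $E$ and $R$. It exists by the usual process of killing cycles; see, for example, [AINS]. If $F$ and $G$ resolve $M$ and $N$, with bases $\{b\}$ and $\{b'\}$, then $F\otimes_EG$ resolves $M\otimes^{\mathrm L}_EN$, with basis $\{b\otimes b'\}$.

### Supports

We write composition of maps as juxtaposition, and $e_j$ also denotes left multiplication by $e_j$. Let $F^*=\operatorname{Hom}_R(F,k)$ be the graded dual. Then
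$$\operatorname{Hom}_E(F,k)=\{\alpha\in F^*:\alpha e_j=0\text{ for all }j\}.$$
With the differential $\alpha\mapsto\alpha d$, this complex computes $\operatorname{Ext}_E(M,k)$.

Following [AB], [P] and [IPS, 5.2], form the dg $S$-module
$$C(F)=S\otimes_kF^*,\qquad D(s\otimes\varphi)=s\otimes\varphi d-\sum_{j=1}^c\chi_js\otimes\varphi e_j. \tag{1}$$
One has $D^2=0$ because $de_j+e_jd=f_j\in\mathfrak m$, and the $e_j$ anticommute and square to zero. (The Koszul sign rule multiplies $D$ by $(-1)^{n+1}$ in degree $n$. This changes neither cocycles nor coboundaries.)

The two standard facts are the following.

**(A)** *The inclusion $\operatorname{Hom}_E(F,k)\to C(F)$, $\alpha\mapsto1\otimes\alpha$, is a quasi-isomorphism.*

**(B)** *If $M$ is perfect over $R$, then $H(C(F))$ is finitely generated over $S$.*

Fact (A) defines the $S$-module structure on $\operatorname{Ext}_E(M,k)$. This structure is independent of $F$, since the inclusion is natural and any two resolutions are homotopy equivalent. By definition,
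$$\mathrm V_E(M)=\operatorname{Supp}_SH(C(F))=\{\mathfrak p\in\operatorname{Proj}S:\operatorname{Ext}_E(M,k)_{\mathfrak p}\ne0\}.$$
When $M$ is perfect over $R$, fact (B) shows that this is the closed set $\mathcal V(I)$ defined by $I=\operatorname{ann}_S\operatorname{Ext}_E(M,k)$.

### Joins

Let $\Delta\colon S\to S\otimes_kS$ be the $k$-algebra map with $\Delta(\chi_i)=\chi_i\otimes1+1\otimes\chi_i$. For homogeneous ideals $I$ and $J$, it induces a rational map
$$\operatorname{Proj}(S/I\otimes_kS/J)\dashrightarrow\operatorname{Proj}S.$$
The closure of its image is $\operatorname{Join}(\mathcal V(I),\mathcal V(J))$; see [IPS, 1.1]. On affine cones the map is $(u,v)\mapsto u+v$. As in [SU], put
$$I*J=\ker\bigl(S\xrightarrow{\ \Delta\ }S/I\otimes_kS/J\bigr).$$

When joining supports, we take $I$ and $J$ to be the annihilators of the Ext modules. This choice matters only when a support is empty. For nonzero $M$ it gives the usual convention $\operatorname{Join}(\varnothing,V)=V$. For $M\simeq0$ it makes the join empty, as the theorem requires.

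## 3. The proof

### Step 1. The operator $\chi_i$ is a derivative

Let $\partial_i=\partial/\partial e_i$ be the $R$-linear map $E\to E$ of degree $-1$ determined by
$$\partial_i(e_j)=\delta_{ij},\qquad \partial_i(aa')=\partial_i(a)\,a'+(-1)^{|a|}a\,\partial_i(a').$$
On a resolution $F$ with basis $\{b\}$, define
$$\nabla_i\Bigl(\sum_b a_b\,b\Bigr)=\sum_b\partial_i(a_b)\,b,\qquad t_i=d\nabla_i+\nabla_id.$$
Thus $t_i$ has degree $-2$, and $t_ib$ is obtained from $db$ by differentiating its coefficients. The rule $\partial_i(e_ja)=\delta_{ij}a-e_j\partial_i(a)$ gives
$$\nabla_ie_j+e_j\nabla_i=\delta_{ij}. \tag{2}$$

**Lemma 1.** *If $\alpha$ is a cocycle of $\operatorname{Hom}_E(F,k)$, then so is $\alpha t_i$, and $\chi_i[\alpha]=[\alpha t_i]$.*

*Proof.* Since $\alpha d=0$, we have $\alpha\nabla_id=\alpha t_i$. Since $\alpha e_j=0$, equation (2) gives $\alpha\nabla_ie_j=\delta_{ij}\alpha$. Substituting in (1),
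$$D(1\otimes\alpha\nabla_i)=1\otimes\alpha t_i-\chi_i\otimes\alpha. \tag{3}$$
So $1\otimes\alpha t_i$ is a cocycle of $C(F)$, cohomologous to the cocycle $\chi_i\otimes\alpha$. By (1), an element $1\otimes\varphi$ is a cocycle exactly when $\varphi d=0$ and all $\varphi e_j=0$, that is, when $\varphi$ is a cocycle of $\operatorname{Hom}_E(F,k)$. ∎

### Step 2. The Leibniz rule

For graded $S$-modules $X$ and $Y$, let $S$ act on $X\otimes_kY$ through $\Delta$.

**Lemma 2.** *There is an isomorphism of graded $S$-modules*
$$\operatorname{Ext}_E(M,k)\otimes_k\operatorname{Ext}_E(N,k)\cong\operatorname{Ext}_E(M\otimes^{\mathrm L}_EN,k).$$

*Proof.* Let $F$ and $G$ resolve $M$ and $N$, and give $F\otimes_EG$ the basis $\{b\otimes b'\}$. Both $\theta=d$ and $\theta=\nabla_i$ satisfy
$$\theta(x\otimes y)=\theta x\otimes y+(-1)^{|x|}x\otimes\theta y. \tag{4}$$
For $d$ this is the definition. For $\nabla_i$ it is the Leibniz rule for $\partial_i$, applied to $ab\otimes a'b'=(-1)^{|b||a'|}aa'\,(b\otimes b')$.

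Expand $(d\nabla_i+\nabla_id)(x\otimes y)$ using (4). Each of the mixed terms $dx\otimes\nabla_iy$ and $\nabla_ix\otimes dy$ occurs twice, with signs $(-1)^{|x|}$ and $(-1)^{|x|-1}$. They cancel, leaving
$$t_i(x\otimes y)=t_ix\otimes y+x\otimes t_iy. \tag{5}$$

The complex $\operatorname{Hom}_E(F,k)$ is the graded $k$-dual of $k\otimes_EF$, and
$$k\otimes_E(F\otimes_EG)=(k\otimes_EF)\otimes_k(k\otimes_EG).$$
Both factors on the right are bounded below and finite-dimensional in each degree. By the Künneth formula over the field $k$, the cross product
$$[\alpha]\otimes[\beta]\mapsto[\alpha\times\beta],\qquad(\alpha\times\beta)(x\otimes y)=(-1)^{|\beta||x|}\alpha(x)\beta(y),$$
is therefore an isomorphism between the graded vector spaces in the statement.

As $t_i$ has even degree, (5) gives $(\alpha\times\beta)t_i=(\alpha t_i)\times\beta+\alpha\times(\beta t_i)$. By Lemma 1, applied to $F$, $G$ and $F\otimes_EG$, this says that $\chi_i$ on the target corresponds to $\chi_i\otimes1+1\otimes\chi_i$ on the source. ∎

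### Step 3. The annihilator

**Lemma 3.** *Let $X$ and $Y$ be finitely generated graded $S$-modules with annihilators $I$ and $J$. Then $\operatorname{ann}_S(X\otimes_kY)=I*J$, and*
$$\operatorname{Supp}_S(X\otimes_kY)=\mathcal V(I*J)=\operatorname{Join}(\mathcal V(I),\mathcal V(J)).$$

*Proof.* Put $B=S/I\otimes_kS/J$ and $K=I*J$. Homogeneous generators $x_1,\dots,x_p$ of $X$ give an embedding $S/I\hookrightarrow X^{\oplus p}$, $s\mapsto(sx_1,\dots,sx_p)$, where we suppress degree shifts. Likewise $S/J\hookrightarrow Y^{\oplus q}$. Tensoring over a field preserves injections, so there are $S$-linear embeddings
$$S/K\hookrightarrow B\hookrightarrow(X\otimes_kY)^{\oplus pq}. \tag{6}$$
Hence the annihilator of $X\otimes_kY$ is contained in $K$, and its support contains $\mathcal V(K)$. The reverse inclusions hold because $X\otimes_kY$ is a $B$-module, and so is killed by $K$.

The last equality is the usual description of the closure of an image. The image in question consists of the preimages in $S$ of homogeneous primes of $B$, omitting the irrelevant ideal $S_+$. These preimages contain $K$, so the join lies in $\mathcal V(K)$.

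Conversely, the finitely many minimal primes of $B$ are homogeneous, and their preimages intersect in $\sqrt K$. Any $\mathfrak p\in\mathcal V(K)$ thus contains one such preimage $\mathfrak p'$. Then $\mathfrak p'\neq S_+$, so $\mathfrak p'$ lies in the image and $\mathfrak p$ lies in its closure. ∎

**Proof of the Theorem.** By (B), the $S$-modules $X=\operatorname{Ext}_E(M,k)$ and $Y=\operatorname{Ext}_E(N,k)$ are finitely generated. Lemmas 2 and 3 give
$$\mathrm V_E(M\otimes^{\mathrm L}_EN)=\operatorname{Supp}_S(X\otimes_kY)=\operatorname{Join}\bigl(\mathrm V_E(M),\mathrm V_E(N)\bigr).\qquad∎$$

**Remark.** Under the same hypotheses, the two lemmas give an equality of ideals, without taking radicals:
$$\operatorname{ann}_S\operatorname{Ext}_E(M\otimes^{\mathrm L}_EN,k)=\operatorname{ann}_S\operatorname{Ext}_E(M,k)*\operatorname{ann}_S\operatorname{Ext}_E(N,k).$$

## Appendix. The two standard facts

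Nothing here is new. For (A), see [AB] and [P]. Fact (B) goes back to Gulliksen [G], and the argument below is the one in [P, Section 2].

**Proof of (A).** First suppose that $F=Eb$ is free on one element $b$ with $db=0$. Then $dF\subseteq\mathfrak mF$, so $\varphi d=0$ for all $\varphi\in F^*$. By (1), $C(F)$ is a shift of the Koszul complex over $S$ on the regular sequence $-\chi_1,\dots,-\chi_c$. Its cohomology is one-dimensional, spanned by the class of $1\otimes b^*$, where $b^*$ is the $E$-linear map with $b^*(b)=1$. Since $b^*$ spans $\operatorname{Hom}_E(F,k)$, fact (A) holds in this case.

In general, list the basis as $b_1,b_2,\dots$ in order of nondecreasing degree, and let $F_{(n)}$ be the $E$-span of $b_1,\dots,b_n$. As $E$ is nonnegatively graded, $db_n\in F_{(n-1)}$. So there are exact sequences of dg modules
$$0\to F_{(n-1)}\to F_{(n)}\to F_{(n)}/F_{(n-1)}\to0,$$
whose last terms are of the kind just treated. These sequences split as graded $E$-modules, so they remain exact under $\operatorname{Hom}_E(-,k)$ and $C(-)$. Induction and the five lemma give (A) for every $F_{(n)}$.

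In any bounded range of degrees, the two complexes for $F$ agree with those for $F_{(n)}$ once $n$ is large. This gives (A) for $F$. ∎

**Proof of (B).** Put $C_j=C(F)/(\chi_1,\dots,\chi_j)C(F)$, so that $C_0=C(F)$ and $C_c=F^*$. We show by descending induction on $j$ that $H(C_j)$ is finitely generated over $S$.

Over $R$, the complex $F$ is perfect, bounded below and degreewise free. It is therefore homotopy equivalent to a bounded complex of finite free modules, so $H(C_c)$ is finite-dimensional.

For the inductive step, the exact sequence
$$0\to C_{j-1}\xrightarrow{\ \chi_j\ }C_{j-1}\to C_j\to0$$
embeds $H(C_{j-1})/\chi_jH(C_{j-1})$ in $H(C_j)$. This quotient is thus finitely generated, as $S$ is noetherian. Since $H(C_{j-1})$ vanishes in sufficiently low cohomological degrees, it is finitely generated by the graded Nakayama lemma. ∎
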